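\documentclass[aps,12pt,nofootinbib]{revtex4}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{Optimal Inequalities of All Orders for Thermal Fluctuations and the Fidelity Susceptibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\bf Abstract:}

The Bogoliubov - Duhamel inner product, the quadratic fluctuation and the double commutator of an observable are the first members of a sequence $F_0,F_1,F_2,\dots$ of thermal averages of iterated commutators. Brankov and Tonchev derived inequalities for this sequence and used it to bound the fidelity susceptibility. Here the optimal inequalities are found at every order. For each $n$ we determine all possible values of $F_0,\dots,F_n$, which extends the Falk - Bruch inequality to all orders. We also determine the exact range of the fidelity susceptibility, and of the quantum Fisher information, at given $F_0,\dots,F_n$. The spectrum may be degenerate. Under an exponential moment condition with parameter $\kappa>0$, the gap between the lower and upper bounds is of order $n^{-1-\kappa}$, and this exponent is the best possible. For spin systems with few-body interactions the gap per site is $O(1/n)$, uniformly in the volume, in any dimension and at any positive temperature, critical points included.

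\section{Introduction}

Much of what is rigorously known about phase transitions in quantum systems rests on inequalities between a susceptibility, a quadratic fluctuation and a double commutator. The inequalities of Harris \cite{Harris} and of Falk and Bruch \cite{FB} are of this kind, and the second one enters the proof of long-range order by Dyson, Lieb and Simon \cite{DLS}. Brankov and Tonchev \cite{BT11,BT12,BT13} embedded these three quantities in an infinite sequence $F_0,F_1,F_2,\dots$, obtained several families of inequalities for it, and bounded the fidelity susceptibility in terms of $F_0$ and $F_2$.

The later inequalities for this sequence that are known to us are either optimal for a few of its members \cite{T21,MS,Huo}, or of arbitrary order but not optimal \cite{IISS}. We find the optimal inequalities at every order, together with their rate of convergence. The main step is to prove that the transcendental kernels of the $F_k$, joined with the kernel of the fidelity susceptibility, form a Chebyshev system however many of them are taken.

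The plan is as follows. The rest of this section fixes the notation. Section II recalls the known bounds on the quadratic fluctuations and states the complete set of inequalities for the $F_k$ (Theorem 1). Section III introduces the fidelity susceptibility and the earlier bounds on it. The extremal property behind all the results is derived in Section IV. In Section V we obtain the optimal bounds on the fidelity susceptibility (Theorem 2), their rate of convergence (Theorem 3) and the sharpness of that rate (Theorem 4). Section VI contains concluding remarks.

We consider the Gibbs states
\begin{equation}
\rho(h)=[Z(h)]^{-1}\exp[-\beta T+\beta hS],\qquad 0<\beta<\infty ,
\label{roh}
\end{equation}
where $T$ is self-adjoint, $e^{-\beta T}$ has finite trace, and $S$ is bounded and self-adjoint. Let $T|i\rangle=T_i|i\rangle$ be an orthonormal eigenbasis, with any degeneracy allowed, and put $\rho_i=e^{-\beta T_i}/Z(0)$. Averages in the state $\rho=\rho(0)$ are denoted by $\langle\cdots\rangle$, and $\delta S=S-\langle S\rangle$.

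For a bounded operator $J$ the Bogoliubov - Duhamel inner product is
\begin{equation}
F_0=(J;J)=\int_0^1 d\tau\,\mathrm{Tr}\left[\rho^{1-\tau}J^\dagger\rho^{\tau}J\right].
\end{equation}
With $R_0=J$ and $R_l=[T,R_{l-1}]$, the higher functionals of \cite{BT11,BT13} are the equal-time averages
\begin{equation}
F_{2l+1}=\beta^{2l}\langle R_lR_l^\dagger+R_l^\dagger R_l\rangle ,\qquad
F_{2l+2}=\beta^{2l+1}\langle[R_l^\dagger,R_{l+1}]\rangle ,\qquad l=0,1,2,\dots
\label{Fk}
\end{equation}
It is convenient to work with
\begin{equation}
m_k=2^{-k}F_k .
\end{equation}
For $J=\delta S$, $\beta m_0$ is the total isothermal susceptibility, $m_1=\langle(\delta S)^2\rangle$, and $m_2=(\beta/4)\langle[[S,T],S]\rangle$. In infinite dimension, the $F_k$ and the quantities of Section III are defined by their spectral sums. Every $m_k$ used as an input is assumed finite.

\section{Optimal bounds on the quadratic fluctuations}

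Put $x_{ij}=\beta|T_i-T_j|/2$. Throughout, $x\ge0$ and $t=x^2$, and a measure in one of these variables is identified with its image in the other. Define the finite positive measure
\begin{equation}
\nu=\sum_{i,j}\sqrt{\rho_i\rho_j}\,|J_{ij}|^2\,\delta_{x_{ij}^2}
\label{nu}
\end{equation}
on the half-line $t\ge0$. Since
\begin{equation}
\rho_i+\rho_j=2\sqrt{\rho_i\rho_j}\cosh x_{ij},\qquad
|\rho_i-\rho_j|=2\sqrt{\rho_i\rho_j}\sinh x_{ij},
\label{hyp}
\end{equation}
the spectral representations of the functionals take the form
\begin{equation}
m_k=\int v_k\,d\nu ,\qquad
v_k(t)=\begin{cases}x^{k-1}\sinh x, & k\ \text{even},\\ x^{k-1}\cosh x, & k\ \text{odd}.\end{cases}
\label{mk}
\end{equation}

Conversely, every finitely supported positive measure is of the form (\ref{nu}). Indeed, for independent spins $1/2$,
\begin{equation}
T=\beta^{-1}\sum_p x_p\sigma^z_p,\qquad J=S=\delta S=\sum_p s_p\sigma^x_p,\qquad
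\nu=\sum_p s_p^2\sech x_p\;\delta_{x_p^2}.
\label{spins}
\end{equation}
A similar realization by two-level blocks is used in \cite{Huo}.

The Harris inequality reads $m_0\le m_1\le m_0+m_2/3$. Its generalization in \cite{BT11,BT13}, and those of the Ginibre and Bogoliubov Jr. - Plechko - Repnikov inequalities, follow from elementary bounds on $x\coth x$ and the H\"older inequality. Itoi, Ishimori, Sato and Sakamoto \cite{IISS} obtained further linear inequalities of arbitrary order by truncating Taylor series. The Falk - Bruch inequality \cite{FB,DLS} is the optimal relation among $m_0,m_1,m_2$.

\subsection{The extremal measures}

The index $\ind\nu$ of a finitely supported positive measure is the number of its atoms, where an atom at $t>0$ is counted twice and an atom at $t=0$ once. In Section IV we prove the following fact.

{\it If $m_0,\dots,m_n$ are finite, there is exactly one positive measure $\nu_n$ such that}
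\begin{equation}
\ind\nu_n\le n+1,\qquad \int v_k\,d\nu_n=m_k,\quad k=0,\dots,n .
\label{nun}
\end{equation}

Thus $\nu_n$ depends only on $m_0,\dots,m_n$. In the generic case (\ref{nun}) is a system of $n+1$ equations for $n+1$ weights and positions. In the Markov - Krein theory \cite{KS,KN}, $\nu_n$ is called a lower principal representation. For ordinary power moments it is the Gauss or Radau quadrature, which has long been used to bound thermal averages \cite{Gordon,BS}.

\subsection{The generalized Falk - Bruch inequalities}

Set $\nu_{-1}=0$ and define
\begin{equation}
\Phi_n=\Phi_n(m_0,\dots,m_{n-1})=\int v_n\,d\nu_{n-1},\qquad n=0,1,2,\dots
\end{equation}

{\bf Theorem 1.} {\it For every $T$, $J$ and $n$,
\begin{equation}
m_n\ge\Phi_n(m_0,\dots,m_{n-1}),
\label{FBgen}
\end{equation}
with equality if and only if $\nu=\nu_{n-1}$. In that case equality holds at all higher orders too.

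Conversely, suppose that real numbers $m_0,\dots,m_n$ satisfy (\ref{FBgen}) successively at the orders $0,\dots,n$, and that an equality is followed only by equalities. Then they are the functionals of a finite system of the form (\ref{spins}).}

The set (\ref{FBgen}), with its equality rule, is therefore complete. It implies every generally valid inequality that involves only finitely many of the $F_k$, in particular those recalled above.

\subsection{The lowest orders}

We have $\nu_0=m_0\delta_0$ and $\Phi_1=m_0$. Let $m_1>m_0$. Then $\nu_1$ is a single atom at $x=\xi$, and $\nu_2$ is carried by $x=0$ and $x=\eta$, where
\begin{equation}
\xi\coth\xi=\frac{m_1}{m_0},\qquad \frac{\eta\coth\eta-1}{\eta^2}=\frac{m_1-m_0}{m_2}.
\label{xieta}
\end{equation}
The cases $n=2$ and $n=3$ of (\ref{FBgen}) are
\begin{equation}
m_2\ge m_0\,\xi^2,\qquad m_3\ge m_2\,\eta\coth\eta .
\end{equation}
The first is the Falk - Bruch inequality. The second is the next member of the hierarchy.

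\section{Fidelity susceptibility and quantum Fisher information}

From now on $J=\delta S$ whenever the quantities of this section appear. With the Uhlmann fidelity ${\cal F}(\rho_1,\rho_2)=\mathrm{Tr}(\rho_1^{1/2}\rho_2\rho_1^{1/2})^{1/2}$ \cite{U76}, the fidelity susceptibility is
\begin{equation}
\chi_F=\lim_{h\to0}\frac{-2\ln{\cal F}(\rho(0),\rho(h))}{h^2}
=\frac12\sum_{i,j}\frac{|\langle i|\rho'(0)|j\rangle|^2}{\rho_i+\rho_j}.
\label{chi}
\end{equation}
For matrices, the second equality requires only that $\rho$ be invertible \cite{Hubner}. The symmetric two-sided definition gives the same sum \cite{BT13}, so our bounds apply to it as well. We treat in parallel the quantum Fisher information for the unitary group generated by $S$,
\begin{equation}
I_Q=2\sum_{i,j}\frac{(\rho_i-\rho_j)^2}{\rho_i+\rho_j}\,|S_{ij}|^2 ,
\end{equation}
which is used to detect multipartite entanglement in thermal states \cite{HHTZ}.

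The Duhamel formula gives $\langle i|\rho'(0)|j\rangle=\beta\sqrt{\rho_i\rho_j}\,v_0(x_{ij}^2)(\delta S)_{ij}$, also when $T_i=T_j$. Together with (\ref{hyp}) this yields
\begin{equation}
\chi_F=\frac{\beta^2}{4}\int g\,d\nu,\qquad I_Q=4m_1-4\int w\,d\nu ,
\label{rep}
\end{equation}
where
\begin{equation}
g(t)=\frac{\sinh^2x}{x^2\cosh x},\qquad w(t)=\sech x .
\end{equation}
Both kernels are positive and bounded by $v_0$.

In this notation the bounds of Brankov and Tonchev \cite{BT12,BT13} are
\begin{equation}
\frac{\beta^2}{4}\left(m_0-\frac{m_2}{3}\right)\le\chi_F\le\frac{\beta^2}{4}\,m_0 .
\label{BT}
\end{equation}
The better lower bound $\beta^2m_0^2/(4m_1)$ appears in the works of Tonchev \cite{T21} and of Meng and Shi \cite{MS}, who trace it to Holevo. Tonchev \cite{T14} also expanded $\chi_F$ in a series in the even functionals. That series comes from the Taylor series of $x^{-1}\tanh x$, so it diverges as soon as $S$ connects two levels with $\beta|T_i-T_j|>\pi$. Approximations based on Krylov subspaces or nested commutators \cite{WZ,Adh,LT} approach such quantities from below. The rates proved in \cite{WZ,Adh} are governed by a condition number.

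For $I_Q$, Fr\'erot and Roscilde \cite{FR} proved the lower bound $4(m_1-m_0)$. The work closest to ours is that of Huo \cite{Huo}, who found the optimal bounds on $I_Q$ at given $m_0,m_1,m_2$. Huo recognized the extremal measures as principal representations and verified the necessary sign conditions at that order by explicit computation. The same work contains a convergent hierarchy with a different input, the susceptibilities at non-zero Matsubara frequencies. We now establish the sign conditions for the functionals (\ref{Fk}) at all orders.

\section{Derivation of the extremal property}

Let $V_n$ be the real span of $v_0,\dots,v_n$. We write $W(f_0,\dots,f_n)=\det[f_p^{(q)}(t)]_{p,q=0}^n$ for the Wronskian. All derivatives in this section are taken with respect to $t$. The functions $v_k$, $g$ and $w$ are analytic in $t$ near $[0,\infty)$.

\subsection{Signs of the Wronskians}

We claim that for all $n\ge0$, $k>n$ and $t\ge0$,
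\begin{eqnarray}
&&W(v_0,\dots,v_n)>0,\qquad W(v_0,\dots,v_n,v_k)\ge0,\label{W1}\\
&&W(g,v_0,\dots,v_n)>0,\qquad W(w,v_0,\dots,v_n)>0.\label{W2}
\end{eqnarray}

Add to the list (\ref{mk}) the function $v_{-1}(t)=(\cosh x-1)/x^2$. With the convention $1/l!=0$ for $l<0$, we have for every $k\ge-1$
\begin{equation}
v_k(t)=\sum_{i\ge0}\frac{t^i}{(2i+1-k)!},\qquad
\frac{v_k^{(j)}(t)}{(k+1)!\,j!}=\sum_{i\ge j}\binom{2i+2}{k+1}\binom{i}{j}\frac{t^{i-j}}{(2i+2)!}.
\label{series}
\end{equation}
We use the following theorem of Gessel and Viennot \cite{GV}. For strictly increasing sequences of non-negative integers $(a_p)$ and $(b_p)$ of equal length, $\det\binom{a_p}{b_q}\ge0$, and this determinant is positive if and only if $b_p\le a_p$ for all $p$.

Let $-1\le k_0<\dots<k_l$ and $0\le j_0<\dots<j_l$. The Cauchy - Binet formula, applied to the absolutely convergent sums (\ref{series}), gives
\begin{equation}
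\frac{\det[v_{k_p}^{(j_q)}(t)]}{\prod_p(k_p+1)!\,j_p!}
=\sum_{\substack{i_0<\dots<i_l\\ i_p\ge j_p}}
\det\binom{2i_q+2}{k_p+1}\,\det\binom{i_p}{j_q}\,
\prod_p\frac{t^{i_p-j_p}}{(2i_p+2)!}.
\end{equation}
Every term is non-negative. The term with $i_p=j_p$ does not depend on $t$, and it is positive if $k_p\le2j_p+1$ for all $p$. Hence, on $[0,\infty)$,
\begin{equation}
\det[v_{k_p}^{(j_q)}(t)]\ge0,\qquad\text{strictly if }k_p\le2j_p+1\text{ for all }p .
\label{minor}
\end{equation}
This proves (\ref{W1}), and also $W(v_{-1},v_0,\dots,v_n)>0$.

Now let $f>0$ be completely monotone, that is, $(-1)^jf^{(j)}\ge0$ for all $j$. Expansion along the first row gives
\begin{equation}
W(f,v_0,\dots,v_n)=\sum_{j=0}^{n+1}(-1)^jf^{(j)}(t)\,\Delta_j(t)>0 .
\label{cm}
\end{equation}
Here $\Delta_j$ is the minor of $v_0,\dots,v_n$ with the derivative orders $\{0,\dots,n+1\}\setminus\{j\}$, which is positive by (\ref{minor}).

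The function
\begin{equation}
w(t)=\prod_{l\ge1}\left[1+\frac{t}{\pi^2(l-1/2)^2}\right]^{-1}
\end{equation}
is completely monotone, because each factor is. The same then holds for the positive function $[1-w(t)]/t=-\int_0^1w'(\lambda t)\,d\lambda$. Finally,
\begin{equation}
g(t)=\frac{\cosh x-\sech x}{x^2}=v_{-1}(t)+\frac{1-w(t)}{t}.
\label{split}
\end{equation}
The Wronskian is linear in its first entry, and both parts of (\ref{split}) give a positive contribution. This proves (\ref{W2}).

\subsection{Sign of the interpolation error}

This subsection and the next follow the classical Markov - Krein argument \cite{KS,KN}. We give the details because the interval is unbounded.

Let $f$ be smooth on $[0,\infty)$, and suppose that $W(v_0,\dots,v_n,f)$ has a strict constant sign $\epsilon$ there. By (\ref{W1}) and (\ref{W2}) this is the case for
\begin{equation}
\begin{array}{ll}
f=v_{n+1}\ \text{ and }\ f=v_k+\alpha v_{n+1}\ \ (k>n,\ \alpha>0),\quad&\text{with }\epsilon=1,\\[2pt]
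f=g\ \text{ and }\ f=w,&\text{with }\epsilon=(-1)^{n+1}.
\end{array}
\label{list}
\end{equation}

We recall P\'olya's theorem \cite{Polya,KS}. If none of the Wronskians $W(f_0)$, $W(f_0,f_1)$, \dots, $W(f_0,\dots,f_l)$ has a zero on an interval, then a non-trivial linear combination of $f_0,\dots,f_l$ has at most $l$ zeros there, counted with multiplicity.

In particular, a non-zero element of $V_n$ has at most $n$ zeros in $[0,\infty)$. So for any nodes $t_0,\dots,t_n\ge0$ there is a unique $P\in V_n$ interpolating $f$, where a repeated node means that derivatives are matched.

Put $f_p=v_p$ for $p\le n$ and $f_{n+1}=f$. Consider the determinants of divided differences
\begin{equation}
E_l(t_0,\dots,t_l)=\det\big(f_p[t_0,\dots,t_q]\big)_{p,q=0}^{l},\qquad l=n,\ n+1 .
\end{equation}
They are continuous, and by P\'olya's theorem they never vanish. At coinciding nodes they are positive multiples of the Wronskians. Hence $E_n>0$ and $\epsilon E_{n+1}>0$ everywhere. Replacing $f$ by $f-P$ does not change $E_{n+1}$, and leaves only the last entry of its last row. This gives
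\begin{equation}
f(t)-P(t)=\frac{E_{n+1}(t_0,\dots,t_n,t)}{E_n(t_0,\dots,t_n)}\prod_{p=0}^n(t-t_p),
\label{rem}
\end{equation}
where the ratio has the strict sign $\epsilon$.

\subsection{Existence, uniqueness and extremality of $\nu_n$}

We use Richter's theorem \cite{Richter}: if finitely many real functions are integrable with respect to a positive measure, then some finitely supported positive measure gives them the same integrals.

Consider all positive measures with the given $m_0,\dots,m_n$. By Richter's theorem some of them have finite $m_{n+1}$. Take a sequence that minimizes $m_{n+1}$. The total masses are at most $m_0$, and $v_k/v_{n+1}\to0$ as $t\to\infty$ for $k\le n$. Thus a subsequence converges weakly, and the limit keeps the values $m_0,\dots,m_n$. By lower semicontinuity the limit is a minimizer. By Richter's theorem again, there is a finitely supported minimizer.

Suppose its index is at least $n+2$. Regard $(m_0,\dots,m_{n+1})$ as a function of the weights and of the non-zero positions of its atoms. The differential of this map is onto. Otherwise a non-zero element of $V_{n+1}$ would vanish at all atoms, doubly at the non-zero ones, and would have at least $n+2$ zeros. Hence $m_{n+1}$ can be lowered at fixed $m_0,\dots,m_n$, which is a contradiction. So a measure satisfying (\ref{nun}) exists.

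Let $\nu_n$ be any such measure. Take each of its non-zero atoms twice as a node, and complete the list to $n+1$ nodes by repeating $t=0$. Then all atoms of $\nu_n$ are nodes, and $\prod_p(t-t_p)\ge0$ on $[0,\infty)$. For a $\nu$-integrable $f$ from the list (\ref{list}), we have $\int f\,d\nu_n=\int P\,d\nu_n=\int P\,d\nu$. Therefore (\ref{rem}) gives
\begin{equation}
\epsilon\left(\int f\,d\nu-\int f\,d\nu_n\right)=\int|f-P|\,d\nu\ge0,
\qquad\text{with equality only if }\nu=\nu_n .
\label{ext}
\end{equation}
Indeed, equality forces $\nu$ to be carried by the nodes. Since $V_n$ interpolates arbitrary values there, $\nu$ and $\nu_n$ then have the same weights.

Applying (\ref{ext}) with $f=v_{n+1}$ to two solutions of (\ref{nun}), in both orders, shows that they coincide. By this uniqueness, the measure of order $n$ associated with $\nu_l$, $l\ge n$, is again $\nu_n$. Taking $f=v_k+\alpha v_{n+1}$ and letting $\alpha\to0$, we also obtain
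\begin{equation}
\int v_k\,d\nu_n\le\int v_k\,d\nu\qquad\text{for all }k\ge0 .
\label{dom}
\end{equation}

\subsection{Proof of Theorem 1}

The case $n=0$ is trivial. For $n\ge1$, inequality (\ref{FBgen}) and its equality case are (\ref{ext}) at order $n-1$ with $f=v_n$. If $\nu=\nu_{n-1}$, then $\nu_l=\nu$ for all $l\ge n-1$, so equality persists.

We prove the converse by induction on $n$. Suppose that $m_0,\dots,m_{n-1}$ come from a positive measure. If $m_n=\Phi_n$, the measure $\nu_{n-1}$ realizes all the data.

Now let $\Delta=m_n-\Phi_n>0$. By hypothesis $m_{n-1}>\Phi_{n-1}$, so $\nu_{n-1}\ne\nu_{n-2}$. By uniqueness this means $\ind\nu_{n-1}=n$. The count of zeros used above shows that the map from the $n$ parameters of $\nu_{n-1}$ to $(m_0,\dots,m_{n-1})$ has an invertible differential.

Add to $\nu_{n-1}$ an atom at $t=L$ with weight $\alpha/v_n(L)$, where $0\le\alpha\le2\Delta$. As $L\to\infty$, its contribution to the integrals of $v_0,\dots,v_{n-1}$, $g$ and $w$ tends to zero uniformly in $\alpha$. By the inverse function theorem, the values $m_0,\dots,m_{n-1}$ are restored by a change of the parameters of $\nu_{n-1}$ which is $o(1)$ and continuous in $\alpha$. The integral of $v_n$ is then $\Phi_n+\alpha+o(1)$, so for large $L$ it equals $m_n$ at some $\alpha$.

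We have obtained finitely supported positive measures $\nu^{L}$ with the prescribed $m_0,\dots,m_n$. In view of (\ref{spins}), this proves Theorem 1. For later use we note that
\begin{equation}
\lim_{L\to\infty}\int f\,d\nu^{L}=\int f\,d\nu_{n-1},\qquad f=g,\ w .
\label{escape}
\end{equation}

\section{Optimal lower and upper bounds on the fidelity susceptibility}

\subsection{The exact range}

Define
\begin{equation}
B_n=\frac{\beta^2}{4}\int g\,d\nu_n,\qquad Q_n=4m_1-4\int w\,d\nu_n .
\end{equation}

{\bf Theorem 2.} {\it For every Gibbs family (\ref{roh}),
\begin{eqnarray}
&&B_1\le B_3\le B_5\le\dots\le\chi_F\le\dots\le B_4\le B_2\le B_0,\label{chainB}\\
&&Q_0\le Q_2\le Q_4\le\dots\le I_Q\le\dots\le Q_5\le Q_3\le Q_1.\label{chainQ}
\end{eqnarray}
The bounds of order $n$ are exact if and only if $\nu=\nu_n$. Otherwise the bounds of order $n+2$ are strictly better.

Let $n\ge1$ and $m_n>\Phi_n$. Over all systems with the given $\beta,m_0,\dots,m_n$, the values of $\chi_F$ fill exactly the interval between $B_n$, included, and $B_{n-1}$, excluded. The same holds for $I_Q$, with $Q_n$ and $Q_{n-1}$. If $m_n=\Phi_n$, then $\chi_F=B_n=B_{n-1}$ and $I_Q=Q_n=Q_{n-1}$.}

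{\it Proof.} Equations (\ref{rep}) and (\ref{ext}) give $(-1)^n(B_n-\chi_F)\ge0$ and $(-1)^n(I_Q-Q_n)\ge0$, with equality exactly when $\nu=\nu_n$. The same inequalities for the measure $\nu_{n+2}$ give the monotonicity. They are strict unless $\nu_{n+2}=\nu_n$, in which case $m_{n+1}=\Phi_{n+1}$ and $\nu=\nu_n$.

Let $m_n>\Phi_n$. The values $B_n$, $Q_n$ are attained by $\nu_n$. The values $B_{n-1}$, $Q_{n-1}$ are not attained, because $\nu_{n-1}$ has the wrong $m_n$. By (\ref{escape}) they are approached by $\nu^{L}$. Convex combinations of $\nu_n$ and $\nu^{L}$ give all intermediate values, and they are realized by (\ref{spins}). If $m_n=\Phi_n$, then $\nu=\nu_n=\nu_{n-1}$. \hfill$\Box$

The first members of (\ref{chainB}) are known: $B_0$ is the upper bound in (\ref{BT}), and $B_1=\beta^2m_0^2/(4m_1)$ is the bound of \cite{T21,MS}. The lower bound in (\ref{BT}) follows from
\begin{equation}
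m_0^2/m_1\ge2m_0-m_1\ge m_0-m_2/3 .
\end{equation}
In (\ref{chainQ}), $Q_0=4(m_1-m_0)$ is the bound of \cite{FR}, while $Q_1=4m_1\tanh^2\xi$ and $Q_2=4m_2\eta^{-1}\tanh\eta$ are those of \cite{Huo}. To our knowledge, $B_n$ for $n\ge2$ and $Q_n$ for $n\ge3$ are new. The first of them is
\begin{equation}
\chi_F\le B_2=\frac{\beta^2}{4}\left[m_0-(m_1-m_0)\frac{\tanh\eta}{\eta}\right],
\end{equation}
with $\eta$ from (\ref{xieta}). It is strictly better than the upper bound in (\ref{BT}) whenever $S$ and $T$ do not commute.

One need not solve (\ref{nun}) exactly to get a rigorous bound. By (\ref{rem}), any nodes with $\prod_p(t-t_p)\ge0$ on $[0,\infty)$ give an inequality linear in $m_0,\dots,m_n$. For example, placing all nodes at $t=0$ gives, for $n=3$ and $n=2$,
\begin{equation}
72m_0-71m_1+\frac{83}{3}m_2-\frac{13}{3}m_3\le\frac{4\chi_F}{\beta^2}\le7m_0-6m_1+\frac53m_2 .
\end{equation}

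\subsection{The rate of convergence}

For $\kappa>0$ define
\begin{equation}
M_\kappa=\sum_{j\ge0}\frac{\kappa^j}{j!}\,m_{j+3}=\int x^2\cosh[(1+\kappa)x]\,d\nu .
\label{M}
\end{equation}
This quantity does not contain $m_0$ or $m_1$, which may grow faster than the volume at a phase transition.

{\bf Theorem 3.} {\it If $M_\kappa<\infty$, then for all $n\ge3$
\begin{equation}
|\chi_F-B_n|\le|B_{n+1}-B_n|\le\frac{3}{10}\beta^2M_\kappa\,\varepsilon_n,\qquad
|I_Q-Q_n|\le|Q_{n+1}-Q_n|\le10M_\kappa\,\varepsilon_n,
\label{rate}
\end{equation}
where}
\begin{equation}
\varepsilon_n=\Gamma(2+\kappa)\left[\frac{1+\kappa}{2\kappa(n-2)}\right]^{1+\kappa}.
\end{equation}

{\it Proof.} The first inequality in each chain follows from Theorem 2. For the second, we express the kernels through hyperbolic cosines. We have
\begin{equation}
\sech x=\int_0^\infty\cos(xy)\sech\frac{\pi y}{2}\,dy,\qquad
\frac{1-\sech x}{x^2}=\int_0^\infty\cos(xy)K(y)\,dy,
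\end{equation}
where $K(y)=\int_y^\infty(u-y)\sech(\pi u/2)\,du$. The second formula follows from the first, since $1-\cos(xu)=x^2\int_0^u(u-y)\cos(xy)\,dy$. Note that
\begin{equation}
e^{-\pi y/2}\le\sech\frac{\pi y}{2}\le2e^{-\pi y/2},\qquad
\frac{4}{\pi^2}e^{-\pi y/2}\le K(y)\le\frac{8}{\pi^2}e^{-\pi y/2}.
\label{Kb}
\end{equation}
For a signed measure $\sigma$ with $\int\cosh x\,d|\sigma|<\infty$, put $D(z)=\int\cosh(zx)\,d\sigma$. By (\ref{split}),
\begin{equation}
\int g\,d\sigma=\int_0^1(1-z)D(z)\,dz+\int_0^\infty K(y)D(iy)\,dy,\qquad
\int w\,d\sigma=\int_0^\infty D(iy)\sech\frac{\pi y}{2}\,dy .
\label{gD}
\end{equation}
Moreover, whenever the integrals converge absolutely,
\begin{equation}
\int v_0\,d\sigma=\int_0^1D(z)\,dz,\qquad \int v_k\,d\sigma=D^{(k-1)}(1),\quad k\ge1 .
\label{vD}
\end{equation}

Take $\sigma=\nu_{n+1}-\nu_n$, and write $a=1+\kappa$, $M=M_\kappa$. The function $D$ is even and entire. By (\ref{vD}) it has zeros of order at least $n$ at $z=\pm1$. By (\ref{dom}), the quantity (\ref{M}) is at most $M$ for both $\nu_n$ and $\nu_{n+1}$. Hence $|D''|\le2M$ in the strip $|\mathrm{Re}\,z|\le a$.

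Let
\begin{equation}
c(z)=\cos\frac{\pi z}{2a},\qquad \gamma=c(1)=\sin\frac{\pi\kappa}{2a}\ge\frac{\kappa}{a},\qquad
\Psi(z)=\frac{c(z)-\gamma}{c(z)+\gamma}.
\end{equation}
In the strip $\mathrm{Re}\,c\ge0$, so $\Psi$ is holomorphic there. Its only zeros are simple and lie at $\pm1$. It has modulus one on the boundary and tends to one at infinity. Therefore $D''/\Psi^{n-2}$ is holomorphic and bounded, and the Phragm\'en - Lindel\"of principle gives $|D''|\le2M|\Psi|^{n-2}$.

For real $c\ge\gamma$ one has $0\le\Psi\le e^{-2\gamma/c}$. On $[0,1]$ we have $\gamma\le c\le1$, and for $y\ge0$ we have $1\le c(iy)\le e^{\pi y/2a}$. With $A=2\kappa(n-2)/a$, it follows that
\begin{equation}
|D''(z)|\le2Me^{-A}\quad(0\le z\le1),\qquad
|D''(iy)|\le2M\exp\left(-Ae^{-\pi y/2a}\right).
\end{equation}
Integrating twice, with $D(1)=D'(1)=D'(0)=0$, we obtain
\begin{eqnarray}
|D(z)|&\le&Me^{-A}(1-z)^2,\qquad 0\le z\le1,\label{D1}\\
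|D(iy)|&\le&Me^{-A}+2M\int_0^y(y-u)\exp\left(-Ae^{-\pi u/2a}\right)du .\label{D2}
\end{eqnarray}

Define
\begin{equation}
Y=\frac{\pi}{2}\int_0^\infty e^{-\pi u/2}\exp\left(-Ae^{-\pi u/2a}\right)du
=a\int_0^1\lambda^{a-1}e^{-A\lambda}\,d\lambda .
\end{equation}
Then $e^{-A}\le Y\le\Gamma(a+1)A^{-a}=\varepsilon_n$. From (\ref{D2}),
\begin{equation}
\int_0^\infty e^{-\pi y/2}|D(iy)|\,dy\le\frac{2}{\pi}\left(1+\frac{8}{\pi^2}\right)MY\le1.16\,MY .
\end{equation}
Inserting this, (\ref{D1}) and (\ref{Kb}) in (\ref{gD}), we find
\begin{equation}
\left|\int g\,d\sigma\right|\le\left(\frac14+\frac{8}{\pi^2}\,1.16\right)MY\le1.2\,MY,\qquad
\left|\int w\,d\sigma\right|\le2.32\,MY .
\end{equation}
This proves (\ref{rate}). \hfill$\Box$

\subsection{Spin systems with few-body interactions}

Let $T=\sum_XT_X$ and $S=\sum_XS_X$ act on $N$ spins. Here $X$ runs over non-empty sets of at most $r$ sites, the terms $T_X$, $S_X$ act on $X$, and
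\begin{equation}
\max_p\sum_{X\ni p}\|T_X\|\le T_*,\qquad \max_p\sum_{X\ni p}\|S_X\|\le S_* .
\end{equation}
No geometry is assumed. The class includes short-range models in any dimension, summable long-range models and mean-field models.

We use the usual count of nested commutators, see e.g. \cite{ADH}. Commuting $T$ with an operator on $l$ sites produces terms on at most $l+r$ sites, and multiplies the sum of the norms by at most $2lT_*$. Hence, for $j\ge1$, $R_j$ is a sum of terms on at most $r(j+1)$ sites, whose norms add up to at most $NS_*(2rT_*)^jj!$. One more commutator gives
\begin{equation}
\|[S,R_j]\|\le2rNS_*^2(2rT_*)^j(j+1)! .
\end{equation}
Put $\theta=\max(1,\beta rT_*)$. For even $k\ge2$ the spectral representation then yields
\begin{equation}
m_k=2^{-k}\beta^{k-1}\langle[S,R_{k-1}]\rangle\le rNS_*^2\,\theta^{k-1}k! .
\end{equation}
For odd $k\ge3$, the bound $\coth x\le1+1/x$ and the Cauchy - Schwarz inequality give
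\begin{equation}
m_k\le m_{k-1}+\sqrt{m_{k-1}m_{k+1}}\le\frac32\,rNS_*^2\,\theta^{k-1}k! .
\end{equation}

Choose $\kappa=1/(4\theta)$. Summing (\ref{M}), we get $M_\kappa\le9(4/3)^4rNS_*^2\theta^2$. Since $\Gamma(2+\kappa)\le1+\kappa\le5/4$, Theorem 3 gives, for all $N$ and all $n\ge3$,
\begin{equation}
\frac{|\chi_F-B_n|}{N}\le\frac{|B_{n+1}-B_n|}{N}\le
11\,r\,(\beta\theta S_*)^2\left(\frac{3\theta}{n-2}\right)^{1+1/(4\theta)} .
\label{lattice}
\end{equation}

The bounds (\ref{BT}) determine $\chi_F/N$ up to a bounded error. By (\ref{lattice}), a number of functionals that does not depend on $N$ determines it to any prescribed accuracy. This remains true where $\chi_F/N$ diverges with $N$.

\subsection{Sharpness of the rate}

The exponent in (\ref{rate}) cannot be increased. Moreover, its part that does not depend on $\kappa$ is lost if the odd functionals are discarded, as they are in (\ref{BT}) and in the series of \cite{T14}.

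{\bf Theorem 4.} {\it For every $\kappa>0$ there is a constant $d_\kappa>0$ such that the following holds for all $n\ge2$.

(i) There are two systems (\ref{spins}) with $M_\kappa\le1$ and the same $m_0,m_1,\dots,m_n$, for which the values of $\chi_F/\beta^2$, and also those of $I_Q$, differ by at least $d_\kappa n^{-1-\kappa}$.

(ii) There are two systems (\ref{spins}) with $M_\kappa\le1$ and the same $m_0,m_2,m_4,\dots,m_{2n}$, for which the values of $\chi_F/\beta^2$ differ by at least $d_\kappa n^{-\kappa}$.}

{\it Proof.} Let $a>0$, $0<\gamma\le\gamma_0\le1$ and $c=\cos(\pi z/2a)$. Consider
\begin{equation}
\Theta(z)=\left(\frac{c-\gamma}{c+\gamma}\right)^{n}\frac{n\,c^4(c-\gamma_0)}{(c+n)^6},\qquad
\varphi(x)=\frac1\pi\int_{-\infty}^\infty\Theta(iy)e^{-ixy}\,dy .
\label{Theta}
\end{equation}
The function $\Theta$ is even and real on both axes, so $\varphi$ is real and even. Also, $\Theta$ is holomorphic in the closed strip $|\mathrm{Re}\,z|\le a$ and decays exponentially along it. A shift of the contour gives
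\begin{equation}
e^{ax}\varphi(x)=\frac1\pi\int_{-\infty}^\infty\Theta(a+iy)e^{-ixy}\,dy .
\label{shift}
\end{equation}
All constants below depend only on $a$ and $\gamma$.

On the line $z=a+iy$ we have $c=-i\sinh(\pi y/2a)$. Put $q=n^{-1}\cosh(\pi y/2a)$. Then $c$ and its $y$-derivatives are $O(nq)$, while $|c+\gamma|\ge\gamma nq$ and $|c+n|\ge n(1+q)/2$. The ratio $(c-\gamma)/(c+\gamma)=1-2\gamma/(c+\gamma)$ has modulus one, and its derivatives are $O(1/(nq))$. So the $j$-th derivative of its $n$-th power is $O((1+1/q)^j)$. The second factor of $\Theta$ and its derivatives are $O(q^5/(1+q)^6)$. Therefore
\begin{equation}
|\partial_y^j\Theta(a+iy)|\le\frac{Cq}{(1+q)^2},\qquad 0\le j\le4 .
\end{equation}
Since $q$ is within a factor of two of $n^{-1}e^{\pi|y|/2a}$, the right-hand side is bounded in $L^2(dy)$ uniformly in $n$. By (\ref{shift}) and the Plancherel theorem, $\int(1+x^8)e^{2ax}\varphi^2\,dx$ is uniformly bounded. The Cauchy - Schwarz inequality now gives
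\begin{equation}
\int_0^\infty(1+x^3)e^{ax}|\varphi(x)|\,dx\le C' .
\label{L1}
\end{equation}
By Fourier inversion and analytic continuation, $\Theta(z)=\int_0^\infty\cosh(zx)\varphi(x)\,dx$ in the strip.

On the imaginary axis $c\ge1$, so $\Theta(iy)\ge0$. The set of $y>0$ with $n\le c\le2n$ is an interval of length at least $(2a/\pi)\ln2$. On it the first factor of $\Theta$ is at least $1/9$, the second is at least $3^{-6}/2$, and $e^{-\pi y/2}\ge(4n)^{-a}$. Thus, with some $C''>0$,
\begin{equation}
\int_0^\infty e^{-\pi y/2}\,\Theta(iy)\,dy\ge C''n^{-a}.
\label{low}
\end{equation}

(i) Take $a=1+\kappa$, $\gamma=\cos(\pi/2a)$ and $d\sigma=\varphi(x)\,dx$ on $x\ge0$, so that $D=\Theta$. On $[0,1]$ the function $c$ decreases from $1$ to $\gamma$. Hence $\Theta\ge0$ there if $\gamma_0=\gamma$, and $\Theta\le0$ if $\gamma_0=1$. Choose $\gamma_0=c(z_0)$, with $z_0\in[0,1]$, such that $\int_0^1\Theta\,dz=0$.

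Since $\Theta$ has a zero of order at least $n$ at $z=1$, (\ref{vD}) shows that $\sigma$ annihilates $v_0,\dots,v_n$. Moreover,
\begin{equation}
\int_0^1(1-z)\Theta(z)\,dz=\int_0^1(z_0-z)\Theta(z)\,dz\ge0 .
\end{equation}
By (\ref{gD}), (\ref{Kb}) and (\ref{low}), both $\int g\,d\sigma$ and $\int w\,d\sigma$ are at least a positive constant times $n^{-1-\kappa}$.

(ii) Take $a=\kappa$, $\gamma=\gamma_0=1$ and $d\sigma=(x/\sinh x)\varphi(x)\,dx$ on $x\ge0$. Now $\Theta$ has a zero of order $2n+2$ at the origin, so $\int v_{2j}\,d\sigma=\Theta^{(2j)}(0)=0$ for $j\le n$. We use the transform (cf.\ \cite{MS})
\begin{equation}
\frac{\tanh x}{x}=\frac2\pi\int_0^\infty\cos(xy)\,\ln\coth\frac{\pi y}{4}\,dy .
\end{equation}
Since $\ln\coth(\pi y/4)\ge2e^{-\pi y/2}$, inequality (\ref{low}) gives
\begin{equation}
\int g\,d\sigma=\int_0^\infty\frac{\tanh x}{x}\,\varphi(x)\,dx\ge\frac4\pi\,C''n^{-\kappa}.
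\end{equation}

In both cases the positive and negative parts of $\sigma$ have the same prescribed functionals. By (\ref{L1}), their values of $M_\kappa$ are bounded by a constant that depends only on $\kappa$. Divide both parts by this constant. By Richter's theorem, replace each by a finitely supported measure with the same prescribed functionals, the same $M_\kappa$, and the same integrals of $g$ and $w$. These measures are realized by (\ref{spins}). \hfill$\Box$

\section{Concluding remarks}

The inequalities of Section II describe all possible values of any finite number of the functionals $F_k$. Their first members are the lower Harris bound and the Falk - Bruch inequality. No stronger relation among the $F_k$ can hold without further information about the system.

The derivation in Section IV rests on the decomposition (\ref{split}) of the kernel of the fidelity susceptibility. One part continues the totally positive family $v_k$ to $k=-1$, and the other is completely monotone. Degenerate levels only add to the atom of $\nu$ at the origin. Hence the non-degeneracy assumed in \cite{BT12,BT13} is not needed, and the bounds hold for a macroscopically degenerate ground state as well.

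In Section V the bounds (\ref{BT}) were replaced by the exact range of $\chi_F$ at each order. For spin systems the available $\kappa$ is proportional to the temperature when the latter is low. The worst-case exponent for the even functionals alone is at most $\kappa$, and so it tends to zero with the temperature. With the odd functionals included, the exponent stays above one.

Theorems 2 and 4 assert optimality over all systems with the stated data, and a particular lattice model may converge faster than (\ref{lattice}). We have not optimized the temperature dependence of the prefactor in (\ref{lattice}), nor studied how errors in the $m_k$ affect $B_n$ at large $n$. The last question would matter for applications to experimental or Monte Carlo data.

\end{document}
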